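\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathcal P}
\newcommand{\CH}{\mathcal H}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{fanout}{Constant Depth Theorem (Takahashi and Tani~\cite{TT})}
\newtheorem*{hex}{Hex Theorem (see Gale~\cite{Gale})}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Toffoli gates and rotations in a bounded number of rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over the Clifford+$T$ gate set, the usual circuits for the Toffoli gate
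with $n$ controls take a number of steps that grows with $n$. We show
that two rounds of measurement and classical feed-forward remove this
growth: the gate can be implemented exactly, for every sequence of
outcomes, in bounded $T$-depth and size $n^{1+\delta}$, with all auxiliary
qubits starting at zero. Threshold circuits of bounded depth can be
implemented in the same way at polynomial size, and any one-qubit gate can
be approximated within $\varepsilon$ at size
$(\log 1/\varepsilon)^{1+\delta}$. The proof combines a test that compares
two registers modulo one of two primes, without control over which one,
with the fact that the game of Hex cannot end in a draw.
\end{abstract}

\maketitle

\section{Introduction}

H{\o}yer and \v{S}palek~\cite{HS} discovered that quantum circuits of
constant depth become very powerful once they may copy a bit to many
places in a single step. Such circuits approximate threshold gates and the
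Fourier transform, and they suffice for the quantum part of Shor's
algorithm. Browne, Kashefi, and Perdrix~\cite{BKP} identified them with
measurement-based computations having a bounded number of rounds. The
error in the threshold gates was later removed:

\begin{fanout}
The Toffoli gate with $n$ controls, and every threshold gate on $n$ bits,
is implemented exactly by a circuit of constant depth and polynomial size
made of fan-out gates, controlled-NOT gates, and arbitrary one-qubit gates.
\end{fanout}

These circuits use rotations through angles that shrink as $n$ grows. A
fault-tolerant computer has only a finite set of gates, usually the
Clifford gates and the gate $T$. When space is plentiful, its running time
is governed by the number of times it must wait for a measurement before
deciding what to do next~\cite{Fowler}; see~\cite{KCBDI} for a recent study
of this \emph{reaction depth}. Each layer of $T$ gates costs one such
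wait. Teleportation~\cite{GC} can move all the $T$ gates into one layer,
but it leaves the chain of dependent measurements in place.

Parham~\cite{Parham} asked whether rotations can be approximated in a
$T$-depth that does not depend on the precision. Kim~\cite{Kim} showed
that they can if a suitable \emph{catalyst} state is supplied, and asked
whether it can be dispensed with. Kim and Laakkonen~\cite{KL} lowered the
$T$-depth to one, with a catalyst whose preparation still takes growing
depth. For the Toffoli gate, the binary tree has $T$-depth of order
$\log n$. This is optimal within a restricted class of
decompositions~\cite{DWBCM}; see~\cite{TUMA} for the use of teleportation
here.

We settle the adaptive form of these questions, in which the preparation
of every auxiliary state is counted and the number of rounds of
measurement must be bounded as well. We show that the Toffoli gate, and
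more generally the test for a given Hamming weight, is implemented exactly
in bounded $T$-depth and polynomial size after two rounds of measurement
(Theorem~\ref{th:main}). There is no postselection and no probability of
failure, and the measurements do not touch the data. The size can be
lowered to $n^{1+\delta}$ for the Toffoli gate
(Corollary~\ref{cor:toffoli}) and to $(\log 1/\varepsilon)^{1+\delta}$ for a
rotation of precision $\varepsilon$ (Theorem~\ref{th:rotation}). By the lower
bounds on the number of $T$ gates in~\cite{BCHK}, neither exponent can be
less than $1$.

We do not obtain these statements without measurements, which is the form
in which Parham and Kim posed their questions. In that direction,
Folkertsma and Speelman~\cite{FS} have recently shown that shallow
Clifford+$T$ circuits can be flattened exactly, over the same gates
together with fan-out, at a cost in width; see also~\cite{MH}. We do not
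use these results, and have not determined the width that they give for
the gates considered here. Our aim is to have bounded depth and nearly
linear size at once.

As in~\cite{KSV,Kim}, we produce phases by shifting a register that is in
an eigenstate of the shift. It is easy to prepare such a register with an
unknown nontrivial eigenvalue. The difficulty is to prepare many of them
with the \emph{same} unknown eigenvalue. We compare neighboring registers
modulo two primes at once, by a test that always determines the answer for
at least one of the two. This colors the edges of a grid with two colors,
and the Hex Theorem gives a large connected set of one color, however the
measurements turn out. Applying this once with fixed primes gives gates on
$O(\log n)$ bits, and applying it again with primes of polylogarithmic
size gives gates on $n$ bits.

\section{Adaptive circuits: definitions and elementary constructions}

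\subsection{Notation}
Logarithms are to base $2$, and implied constants are absolute. For a
string of bits $x$, we write $|x|$ for its number of ones. For a statement
$E$, the number $[E]$ is $1$ if $E$ holds and $0$ otherwise.

A \emph{Clifford+$T$ circuit} is made of the Clifford gates $H$, $S$, and
CNOT and of the gate $T=\mathrm{diag}(1,e^{i\pi/4})$. Its \emph{$T$-depth}
is the number of layers of $T$ gates, with arbitrary Clifford circuits
allowed between layers. Its \emph{size} is the number of qubits plus the
number of gates. Circuits may use \emph{work qubits}, which start and end
in the state $\ket0$. Copying a bit, or computing a parity, takes only
CNOT gates and adds nothing to the $T$-depth.

For an odd prime $p$, a \emph{$p$-register} consists of
$\lceil\log p\rceil$ qubits, whose first $p$ basis states are labeled by
$\F_p$. The \emph{shift} $X_p$ maps $\ket y$ to $\ket{y+1}$ for $y\in\F_p$
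and fixes the other basis states. Writing $\zeta_p=e^{2\pi i/p}$ and
$$
 v_\gamma=p^{-1/2}\sum_{y\in\F_p}\zeta_p^{-\gamma y}\ket y
 \qquad(\gamma\in\F_p),
$$
we have $X_pv_\gamma=\zeta_p^\gamma v_\gamma$.

\subsection{Two-round circuits}

\begin{definition}
\label{def:two}
A \emph{two-round circuit} acts on a data register and on an auxiliary
register that starts in the state $\ket{0\cdots0}$, as follows.
\begin{enumerate}
\item A Clifford+$T$ circuit $W_0$ is applied to the auxiliary register,
and some of its qubits are measured in the computational basis.
\item A Clifford+$T$ circuit $W_1$, depending on the outcomes, is applied
to the auxiliary register, and some of its qubits are again measured.
\item A Clifford+$T$ circuit $W_2$, depending on all the outcomes, is
applied to both registers.
\end{enumerate}
The $T$-depth and the size are the sums of those of $W_0$, $W_1$, and
$W_2$, each taken in the worst case over the outcomes.

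The circuit implements a unitary $U$ \emph{within $\varepsilon$} if for every
sequence of outcomes having positive probability, writing $\eta$ for the
auxiliary state after step~(2), we have
$$
 \norm{W_2(\psi\otimes\eta)-(U\psi)\otimes\eta}\leq\varepsilon\norm\psi
 \quad\text{for every }\psi.
$$
It implements $U$ \emph{exactly} if this holds with $\varepsilon=0$.
\end{definition}

In all our constructions, $W_1$ and $W_2$ are computed from the outcomes
in time polynomial in the size.

\begin{lemma}
\label{lem:compose}
Let $U$ be a product of $D$ layers of gates on disjoint sets of qubits,
separated by Clifford circuits. Assume that each of these gates has a
two-round circuit of $T$-depth at most $\tau$. Then $U$ has a two-round
circuit of $T$-depth at most $(D+2)\tau$. Its size is at most the sum of
the sizes of the pieces, and its error is at most the sum of their errors.
\end{lemma}

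\begin{proof}
Give each gate its own auxiliary register. Steps~(1) and~(2) do not
involve the data, so they can be carried out for all the gates at once.
Then apply the circuits $W_2$ layer by layer. The errors add by the
triangle inequality.
\end{proof}

\subsection{Elementary constructions}
For $k\geq1$, let $N_k$ be the gate
$$
 N_k\ket x\ket z=\ket x\ket{z\oplus[x=0]}\qquad(x\in\{0,1\}^k).
$$
Up to NOT gates, this is the Toffoli gate with $k$ controls.

\begin{definition}
An \emph{$m$-circuit} is a circuit made of Clifford gates and of gates
$N_k$ with $k\leq m$. Its \emph{depth} is the number of layers of gates
$N_k$.
\end{definition}

The gate $N_2$ has $T$-depth one, using four work qubits~\cite{Selinger}.
Thus if $m$ is bounded, an $m$-circuit of depth $D$ and size $s$ can be
rewritten as a Clifford+$T$ circuit of $T$-depth $O(D)$ and size $O(s)$.

\begin{lemma}
\label{lem:table}
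Let $k,\ell\leq m$. For every map $F\colon\{0,1\}^k\to\{0,1\}^\ell$, the
gate $\ket x\ket y\mapsto\ket x\ket{y\oplus F(x)}$ has an $m$-circuit of
bounded depth and size $O(m2^m)$. So does every permutation of
$\{0,1\}^k$.
\end{lemma}

\begin{proof}
For each $w\in\{0,1\}^k$, make a copy of $x\oplus w$ and apply $N_k$ to it
to obtain the bit $[x=w]$. Add this bit to the coordinates of $y$ at which
$F(w)$ has a one, and then undo the computation of these bits. For a
permutation $\sigma$, use the first statement twice to map $\ket x\ket0$ to
$\ket x\ket{\sigma(x)}$ and then to $\ket0\ket{\sigma(x)}$, and exchange the
two registers.
\end{proof}

\begin{lemma}
\label{lem:sum}
Let $p$ be an odd prime, $b\geq2$, and $m\geq b\lceil\log p\rceil$. Let
$t_1,\dots,t_L$ be $\F_p$-valued functions of a string $a$, each depending
on at most $m$ of its bits. Then the gate
$$
 \ket a\otimes v\mapsto\ket a\otimes X_p^{\,t_1(a)+\dots+t_L(a)}v
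$$
has an $m$-circuit of depth $O(1+\log L/\log b)$ and size $O(Lm2^m)$.
Gates of this type that shift different registers can be applied in
parallel, even if they read the same string $a$.
\end{lemma}

\begin{proof}
Make a separate copy of the bits read by each $t_j$. By
Lemma~\ref{lem:table}, we can compute all the $t_j(a)$ in parallel and then
add them along a tree in which each node has at most $b$ children. Adding
the sum to the register is a permutation of $2\lceil\log p\rceil\leq m$
bits. Finally, undo the tree and the copies.
\end{proof}

\section{Catalysts}

\subsection{Aligned registers}

\begin{definition}
Let $R_1,\dots,R_K$ be $p$-registers that form part of a larger system,
and let $\CH$ be the state space of the remaining qubits. The registers
are \emph{aligned}, with \emph{multipliers} $u_1,\dots,u_K\in\F_p^*$, if the
state of the system lies in
$$
 \bigoplus_{\gamma\in\F_p^*}
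 v_{u_1\gamma}\otimes\dots\otimes v_{u_K\gamma}\otimes\CH .
$$
\end{definition}

The multipliers are known, but $\gamma$ is not, and the state is in
general a superposition over $\gamma$. On the summand indexed by $\gamma$,
shifting $R_j$ by $u_j^{-1}t$ multiplies the state by $\zeta_p^{\gamma t}$,
whatever the value of $j$. Thus $K$ aligned registers allow us to apply
$K$ phases at once, all of them powers of one primitive root of unity.
The use of an eigenstate to supply a root of unity is the principle of
catalysis~\cite{KSV,ACGMMR,Kim}.

Any subfamily of an aligned family is aligned. Alignment is preserved by
shifts of the registers, and by gates and measurements on other qubits.

\subsection{A dyadic average}
The natural way to decide whether a character of $\Z/M\Z$ is trivial is to
average it. This introduces the denominator $M$, whereas the entries of a
Clifford+$T$ circuit lie in $\Z[1/\sqrt2,i]$. With two moduli we can
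average over a set whose cardinality is a power of two.

\begin{lemma}
\label{lem:dyadic}
Let $M,M'>1$ be coprime and let $c=\lceil\log MM'\rceil$. There exist maps
$e\colon\{0,1\}^c\to\Z/M\Z$ and $e'\colon\{0,1\}^c\to\Z/M'\Z$ such that for all
additive characters $\chi$ of $\Z/M\Z$ and $\chi'$ of $\Z/M'\Z$,
\begin{equation}
\label{eq:dyadic}
 2^{-c}\sum_{a\in\{0,1\}^c}\chi(e(a))\,\chi'(e'(a))=
 \begin{cases}
 1&\text{if both are trivial;}\\
 0&\text{if neither is trivial.}
 \end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Choose $0\leq\alpha<M'$ with $\alpha M\equiv2^c\pmod{M'}$. Since
$2^c\geq MM'$, we have $2^c=\alpha M+\beta M'$ with $\beta\geq0$. Split
$\{0,1\}^c$ into a set $I$ of $\alpha M$ elements and a set $I'$ of
$\beta M'$ elements. Let $e$ vanish on $I'$ and take every value $\alpha$
times on $I$. Let $e'$ vanish on $I$ and take every value $\beta$ times on
$I'$. The sum in~\eqref{eq:dyadic} is then
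$\alpha\sum_y\chi(y)+\beta\sum_y\chi'(y)$.
\end{proof}

We use this in the following form. Start with $c$ qubits in the state
$\ket{0^c}$, apply $H^{\otimes c}$, multiply each $\ket a$ by
$\chi(e(a))\chi'(e'(a))$, and apply $H^{\otimes c}$ again. The
average~\eqref{eq:dyadic} is the final amplitude of $\ket{0^c}$. Thus the
final state is equal to $\ket{0^c}$ if both characters are trivial, and is
orthogonal to $\ket{0^c}$ if neither is.

\subsection{Testing a sum}
The next proposition uses the method of~\cite{GHMP,HS} for applying
commuting gates in parallel.

\begin{proposition}
\label{prop:test}
Let $\CP$ and $\CP'$ be disjoint nonempty sets of odd primes, with products
$M$ and $M'$. Let $c=\lceil\log MM'\rceil$, $m\geq2c+1$, $K\geq1$, and
$t\in\Z$. Assume that we are given $K+1$ aligned $p$-registers for every
$p\in\CP\cup\CP'$. There is an $m$-circuit of bounded depth and size
$O(Kcm2^m)$ that acts on $\ket y\ket z$, for $y\in\{0,1\}^K$ and
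$z\in\{0,1\}$, as follows:
\begin{enumerate}
\item if $|y|=t$, it flips $z$;
\item if $|y|-t$ is divisible by neither $M$ nor $M'$, it does nothing.
\end{enumerate}
In both cases it acts as the identity on the aligned registers.
\end{proposition}

\begin{proof}
Set $y_0=-t$ and $h=y_0+y_1+\dots+y_K$. For each $p$, number the
$p$-registers from $0$ to $K$ and let $u_{p,j}$ be their multipliers. Let $e$
and $e'$ be given by Lemma~\ref{lem:dyadic}, and take $c$ work qubits, with
basis states $\ket a$.

Let $V$ be the following circuit. Apply $H^{\otimes c}$ to the work
qubits. For every $p\in\CP$ and every $j$, shift the $j$-th $p$-register by
$u_{p,j}^{-1}y_je(a)$, reduced modulo $p$. Do the same for $p\in\CP'$, with
$e'$ in place of $e$. Then apply $H^{\otimes c}$ again. Each shift reads at
most $c+1$ bits, $\lceil\log p\rceil\leq c$, and there are at most $c$
primes. By Lemma~\ref{lem:sum} with $L=1$ and $b=2$, the circuit $V$ has
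bounded depth and size $O(Kcm2^m)$.

By linearity, we can assume that for each $p$ the registers are in the
summand indexed by some $\gamma_p\in\F_p^*$. The shifts leave the registers
unchanged and multiply $\ket a$ by $\chi(e(a))\chi'(e'(a))$, where
$$
 \chi(w)=\prod_{p\in\CP}\zeta_p^{\gamma_phw},\qquad
 \chi'(w)=\prod_{p\in\CP'}\zeta_p^{\gamma_phw}.
$$
As no $\gamma_p$ is zero, $\chi$ is trivial if and only if $M$ divides $h$,
and $\chi'$ is trivial if and only if $M'$ divides $h$. Therefore $V$ leaves
the work qubits in the state $\ket{0^c}$ in case~(1), and in an orthogonal
state in case~(2).

Now apply $N_c$ to the work qubits with target $z$. This flips $z$ in
case~(1) and does nothing in case~(2). Finally apply $V^{-1}$. The result
does not depend on the $\gamma_p$.
\end{proof}

\section{Alignment by measurement}

\subsection{Two combinatorial facts}
Let $A$ be a subset of a product $X\times Y$. A point of $X\times Y$ is
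\emph{consistent} with $A$ if it belongs to $A$ and shares at least one
coordinate with every point of $A$.

\begin{lemma}
\label{lem:cross}
Either all the points consistent with $A$ have the same first coordinate,
or they all have the same second coordinate. If there is a consistent
point, then an alternative that holds, and the common value, can be read
off from $A$.
\end{lemma}

\begin{proof}
Let $(x_0,y_0)$ be consistent with $A$. Assume first that $A$ contains two
distinct points with the same first coordinate $x$. At least one of them
has second coordinate different from $y_0$, and so $x_0=x$. Otherwise, no
other point of $A$ has first coordinate $x_0$. Then every point of $A$ has
second coordinate $y_0$.
\end{proof}

For $K\geq1$, let $G_K$ be the union of the triangles
$$
 \Delta(i,j)=\{(i,j),\ (i+1,j),\ (i,j+1)\},\qquad 0\leq i,j<K,
$$
viewed as a graph. It has at most $(K+1)^2$ vertices, each of degree at
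most $6$.

\begin{lemma}
\label{lem:hex}
If the edges of $G_K$ are colored with two colors, then the edges of one
color contain a connected subgraph with at least $K$ vertices.
\end{lemma}

This is a consequence of the Hex Theorem, and the deduction is given in
Appendix~\ref{app:hex}.

\subsection{Preparing aligned registers}

\begin{proposition}
\label{prop:align}
Let $p<q$ be odd primes, $K\geq1$, $b\geq2$, and
$m\geq b\lceil\log q\rceil$. There is an $m$-circuit of depth
$O(1+\log q/\log b)$ and size $O(K^2q^2m2^m)$, applied to $\ket{0\cdots0}$ and
followed by a measurement of some qubits, with the following property.
From every outcome of positive probability one can compute a prime
$r\in\{p,q\}$, a list of $K$ distinct $r$-registers, and multipliers with
which these registers are aligned.
\end{proposition}

\begin{proof}
Place a $p$-register and a $q$-register at every vertex of $G_K$, each in
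the state $(\ket0-\ket1)/\sqrt2$. This state is prepared by Clifford gates
and is orthogonal to $v_0$. Thus the initial state is a linear combination
of \emph{configurations}
$$
 \bigotimes_{x}v_{\gamma_x}\otimes v_{\delta_x},\qquad
 \gamma_x\in\F_p^*,\ \delta_x\in\F_q^*,
$$
where $x$ ranges over the vertices.

Let $c$, $e$, and $e'$ be given by Lemma~\ref{lem:dyadic} for the moduli $p$
and $q$. Orient the edges arbitrarily. For every edge $(x,x')$ and every
pair $(u,u')\in\F_p^*\times\F_q^*$, we perform a \emph{test} with $c$ new
qubits, with basis states $\ket a$:
\begin{itemize}
\item apply $H^{\otimes c}$ to these qubits;
\item shift the $p$-register at $x'$ by $e(a)$ and the one at $x$ by
$-ue(a)$;
\item shift the $q$-register at $x'$ by $e'(a)$ and the one at $x$ by
$-u'e'(a)$;
\item apply $H^{\otimes c}$ and measure these qubits.
\end{itemize}
The test \emph{accepts} if the outcome is $0^c$.

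All the shifts commute, and we carry out all the tests simultaneously.
Each register is then shifted by a sum of at most $6q^2$ terms, each
depending on $c\leq2\lceil\log q\rceil\leq m$ bits. The bounds on the depth
and the size follow from Lemma~\ref{lem:sum}.

On a configuration, the shifts of one test multiply $\ket a$ by
$$
 \zeta_p^{(\gamma_{x'}-u\gamma_x)e(a)}\,
 \zeta_q^{(\delta_{x'}-u'\delta_x)e'(a)}
$$
and leave the registers unchanged. Hence, for a given outcome of all the
tests, the coefficient of each configuration is multiplied by the product
of the amplitudes of the individual outcomes in that configuration. Fix an
outcome of positive probability. Call a configuration \emph{surviving} if
its coefficient is then nonzero. There is at least one.

Fix an edge $(x,x')$, and let $A$ be the set of pairs $(u,u')$ whose test on
this edge accepted. Take a surviving configuration and consider
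$$
 \rho=(\gamma_{x'}/\gamma_x,\ \delta_{x'}/\delta_x).
$$
By Lemma~\ref{lem:dyadic}, in this configuration the test of the pair
$\rho$ has amplitude zero for every outcome other than $0^c$. Thus
$\rho\in A$. By the same lemma, the test of a pair that differs from $\rho$
in both coordinates has amplitude zero for the outcome $0^c$, and so such
a pair is not in $A$. This means that $\rho$ is consistent with $A$.

By Lemma~\ref{lem:cross}, we can read off from $A$ either a value taken by
$\gamma_{x'}/\gamma_x$ in every surviving configuration, or a value taken by
$\delta_{x'}/\delta_x$ in every surviving configuration. Give the edge the
color $p$ in the first case and the color $q$ in the second.

By Lemma~\ref{lem:hex}, some color contains a connected subgraph with at
least $K$ vertices, and it can be found by a search of the graph. Say that
this color is $p$, the other case being the same. Choose a vertex $x_0$ of
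the subgraph. Multiplying the known ratios along paths, we obtain for each
of its vertices $x$ a number $u_x\in\F_p^*$ such that
$\gamma_x=u_x\gamma_{x_0}$ in every surviving configuration. Thus the
$p$-registers at these vertices are aligned, with multipliers $u_x$.
\end{proof}

\section{A result of bounded depth}

\subsection{Testing the Hamming weight}
For $0\leq t\leq n$, define
$$
 E_{n,t}\ket x\ket z=\ket x\ket{z\oplus[\,|x|=t\,]}\qquad(x\in\{0,1\}^n).
$$
In particular, $E_{n,n}$ is the Toffoli gate with $n$ controls. We can now
state our main theorem.

\begin{theorem}
\label{th:main}
There exist absolute constants $\tau$ and $C$ such that for all $n\geq1$ and
$0\leq t\leq n$, the gate $E_{n,t}$ is implemented exactly by a two-round
circuit of $T$-depth at most $\tau$ and size at most $Cn^C$.
\end{theorem}

\begin{remark}
Each layer of $T$ gates can be performed by consuming copies of the state
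$TH\ket0$, with one round of measurement and Clifford
corrections~\cite{GC}. Thus the theorem gives a procedure that uses only
these states, Clifford gates, and a bounded number of rounds of
measurement. The reaction depth of the Toffoli gate is therefore bounded.
\end{remark}

\begin{remark}
The classical computation between the rounds finds a connected component
of a graph, and so is not a parity computation. Feed-forward of parities
alone can be carried out coherently with CNOT gates;
compare~\cite{Parham}. This is the point at which our circuits differ from
unitary ones.
\end{remark}

\subsection{Gates on few bits}
We first use fixed primes to obtain the gates $N_k$, at exponential cost.
Summing all the parities of the input is a standard device,
see~\cite{BST,TT}.

\begin{lemma}
\label{lem:small}
Let $p\in\{3,5\}$ and $q\in\{7,11\}$. Given $2^k+1$ aligned $p$-registers
and $2^k+1$ aligned $q$-registers, the gate $N_k$ is implemented exactly by
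a Clifford+$T$ circuit of bounded $T$-depth and size $O(k2^k)$, which acts
as the identity on these registers.
\end{lemma}

\begin{proof}
For $x\in\{0,1\}^k$, compute with CNOT gates the string $y$ of all the
$2^k$ parities $\bigoplus_{i\in I}x_i$, $I\subset\{1,\dots,k\}$. If $x=0$ then
$|y|=0$. If $x\neq0$ then $|y|=2^{k-1}$, which is divisible by neither $p$
nor $q$. Apply Proposition~\ref{prop:test} with $\CP=\{p\}$, $\CP'=\{q\}$,
and $t=0$, and then erase $y$. Since $pq\leq55$, we can take $m=13$ in that
proposition. As $m$ is bounded, we obtain a Clifford+$T$ circuit of bounded
$T$-depth.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
We describe the last two steps of Definition~\ref{def:two} as
$m$-circuits with $m=O(\log n)$, and then use the first step to supply the
gates $N_k$.

\subsection*{a) The parameters}
Let $\lambda=\lceil\log(n+2)\rceil\geq2$. Let $p_1<\dots<p_{4\lambda}$ be the
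first $4\lambda$ odd primes and set $P=p_{4\lambda}$. By Chebyshev's
estimate, $P=O(\lambda^2)$. Set $b=\lceil\sqrt\lambda\,\rceil\geq2$, so that
$\log P/\log b=O(1)$. Let $m$ be the least integer with
\begin{equation}
\label{eq:m}
 m\geq b\lceil\log P\rceil\quad\text{and}\quad
 m\geq2\lceil2\log(nP)\rceil+1.
\end{equation}
Then $m=O(\lambda)$, and so $2^m$ is polynomial in $n$.

\subsection*{b) The second round}
For $1\leq j\leq2\lambda$, apply Proposition~\ref{prop:align} to the primes
$p_{2j-1}$ and $p_{2j}$, with $K=n+1$ and with the above values of $b$ and
$m$. Do this in parallel, on separate qubits. We obtain an $m$-circuit of
bounded depth and polynomial size, followed by one measurement. For every
outcome and every $j$, we have a prime $r_j\in\{p_{2j-1},p_{2j}\}$ and $n+1$
aligned $r_j$-registers.

\subsection*{c) The gate}
The primes $r_j$ are distinct and $3^\lambda>n$. Let $\CP$ be the shortest
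initial segment of $r_1,\dots,r_\lambda$ whose product $M$ exceeds $n$.
Define $\CP'$ and $M'$ in the same way from
$r_{\lambda+1},\dots,r_{2\lambda}$. Then
$$
 n<M\leq nP\quad\text{and}\quad n<M'\leq nP.
$$
By~\eqref{eq:m}, we can apply Proposition~\ref{prop:test} with $K=n$ and
$y=x$. If $|x|\neq t$, then $|x|-t$ is a nonzero integer of absolute value
at most $n$, and so is divisible by neither $M$ nor $M'$. Thus we obtain an
$m$-circuit of bounded depth and polynomial size that implements $E_{n,t}$
and acts as the identity on the aligned registers.

\subsection*{d) The first round}
Let $s$ be a bound, polynomial in $n$ and valid for all outcomes, on the
total number of gates $N_k$ in the circuits of~b) and~c). Apply
Proposition~\ref{prop:align} to the primes $3,5$ and, in parallel, to the
primes $7,11$, with $K=s(2^m+1)$. Here the parameters $b$ and $m$ of that
proposition can be taken equal to $2$ and $8$. We therefore obtain a
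Clifford+$T$ circuit $W_0$ of bounded $T$-depth and polynomial size. For
every outcome of the measurement that follows it, we have $K$ aligned
$p$-registers for some $p\in\{3,5\}$ and $K$ aligned $q$-registers for some
$q\in\{7,11\}$.

Assign $2^m+1$ registers of each kind to each gate $N_k$ in~b) and~c), and
replace this gate by the circuit of Lemma~\ref{lem:small}. Different gates
use different registers, and so each layer of gates $N_k$ acquires bounded
$T$-depth. The replacement is exact and acts as the identity on the
registers of the first round. The circuits of~b) and~c) thus become
Clifford+$T$ circuits $W_1$ and $W_2$ of bounded $T$-depth and polynomial
size, with the same action as before.

Only $W_2$ involves the data. For every sequence of outcomes, it applies
$E_{n,t}$ to the data and leaves the auxiliary state unchanged. This proves
the theorem.
\qed

\subsection{Applications}
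By a \emph{threshold circuit} we mean a Boolean circuit made of negations
and of gates $[\,|x|\geq t\,]$ of any fan-in. Its size counts its inputs,
gates, and wires.

\begin{corollary}
\label{cor:threshold}
If $F$ is computed by a threshold circuit of depth $D\geq1$ and size
$s\geq2$, then $\ket x\ket y\mapsto\ket x\ket{y\oplus F(x)}$ is implemented
exactly by a two-round circuit of $T$-depth $O(D)$ and size $s^{O(1)}$.
\end{corollary}

\begin{proof}
The bit $[\,|x|\geq t\,]$ is the parity of the bits $[\,|x|=t'\,]$ for
$t'\geq t$, and these can be computed in parallel on copies of $x$.
Evaluate the circuit layer by layer, add the output to $y$, and undo the
evaluation. The result follows from Theorem~\ref{th:main} and
Lemma~\ref{lem:compose}.
\end{proof}

This applies with bounded $D$ to the addition, multiplication, and
division of integers~\cite{HAB}.

\begin{corollary}
\label{cor:toffoli}
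For $0<\delta\leq1$, the Toffoli gate with $n$ controls is implemented
exactly by a two-round circuit of $T$-depth $O(1/\delta)$ and size
$O(n^{1+\delta})$.
\end{corollary}

\begin{proof}
Let $C\geq1$ be as in Theorem~\ref{th:main} and set
$k=\lceil2n^{\delta/C}\rceil$. Compute the conjunction of the controls along
a tree in which each node has at most $k$ children, add it to the target,
and undo the tree. The tree has depth $O(1/\delta)$ and $O(n)$ nodes, and
each node has a two-round circuit of size $Ck^C=O(n^\delta)$. We conclude by
Lemma~\ref{lem:compose}.
\end{proof}

We now turn to rotations. The argument combines amplitudes defined by
inequalities, as in~\cite{SLSB}, with one step of oblivious amplitude
amplification~\cite{BCCKS}.

\begin{theorem}
\label{th:rotation}
Let $0<\delta\leq1$ and $0<\varepsilon\leq1/2$. Up to a global phase, every
one-qubit unitary is implemented within $\varepsilon$ by a two-round circuit
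of $T$-depth $O(1/\delta)$ and size $O\bigl((\log1/\varepsilon)^{1+\delta}\bigr)$.
\end{theorem}

\begin{proof}
By the Euler decomposition and Lemma~\ref{lem:compose}, it suffices to
treat $\mathrm{diag}(\omega_0,\omega_1)$ with $|\omega_0|=|\omega_1|=1$. Let
$\ell=5+\lceil\log1/\varepsilon\rceil$, and take $\ell$ further qubits, with
basis states $\ket a$ for $0\leq a<2^\ell$.

For $z\in\{0,1\}$, the number $\omega_z/2$ is a convex combination
$\sum_{j=0}^3w_{z,j}\,i^j$. For $j=1,2,3$ set
$a_{z,j}=\lfloor2^\ell(w_{z,0}+\dots+w_{z,j-1})\rfloor$, and define
$$
 g(z,a)=\sum_{j=1}^3[a\geq a_{z,j}],\qquad
 A_z=2^{-\ell}\sum_a i^{g(z,a)}.
$$
The proportion of $a$ with $g(z,a)=j$ is within $2^{-\ell}$ of $w_{z,j}$, and
so
\begin{equation}
\label{eq:A}
 |A_z-\omega_z/2|\leq4\cdot2^{-\ell}.
\end{equation}

Let $\Lambda$ multiply $\ket z\ket a$ by $i^{g(z,a)}$, and set
$W=H^{\otimes\ell}\Lambda H^{\otimes\ell}$. Let $R$ change the sign of
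$\ket{a=0}$ and fix the other basis states. Write
$W\ket z\ket0=\ket z\phi_z$, so that $A_z$ is the coefficient of $\ket0$ in
$\phi_z$. For fixed $z$, the operator $WRW^{-1}$ changes the sign of
$\phi_z$ and fixes its orthogonal complement. Since
$R\phi_z=\phi_z-2A_z\ket0$, it follows that
$$
 -WRW^{-1}RW\,\ket z\ket0=
 \ket z\bigl(2A_z\ket0+(1-4|A_z|^2)\phi_z\bigr).
$$
By~\eqref{eq:A}, we have $|2A_z-\omega_z|\leq8\cdot2^{-\ell}$ and
$\bigl|1-4|A_z|^2\bigr|\leq24\cdot2^{-\ell}$. Thus this vector is within
$32\cdot2^{-\ell}\leq\varepsilon$ of $\omega_z\ket z\ket0$. The errors for $z=0$
and $z=1$ are orthogonal, and so the same bound holds for every input
state.

It remains to implement $R$ and $\Lambda^{\pm1}$ exactly. The gate $R$ is a
Toffoli gate up to Clifford gates, and is given by
Corollary~\ref{cor:toffoli}. For $\Lambda^{\pm1}$, it suffices to compare $a$
with the six constants $a_{z,j}$, apply a gate on a bounded number of qubits
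made of Toffoli and $S$ gates, and undo the comparisons.

A comparison is computed along a tree. Each node records whether its block
of digits of $a$ is smaller than, equal to, or larger than the
corresponding block of the constant. It takes the value of its most
significant child that does not report equality, if there is one. A node
with $k$ children is a threshold circuit of bounded depth and size
$O(k^2)$, to which Corollary~\ref{cor:threshold} applies. Taking
$k=\lceil2\ell^{\delta/C'}\rceil$ for a sufficiently large absolute constant
$C'$, we obtain $T$-depth $O(1/\delta)$ and size $O(\ell^{1+\delta})$.
\end{proof}

Applying the theorem to each one-qubit gate, with error $\varepsilon/s$, and
using Lemma~\ref{lem:compose}, we obtain:

\begin{corollary}
\label{cor:fanout}
Let $U$ be given by a circuit of depth $D\geq1$ and size $s\geq2$ made of
fan-out gates, CNOT gates, and arbitrary one-qubit gates. For
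$0<\delta\leq1$ and $0<\varepsilon\leq1/2$, the unitary $U$ is implemented within
$\varepsilon$, up to a global phase, by a two-round circuit of $T$-depth
$O(D/\delta)$ and size $O\bigl(s(\log(s/\varepsilon))^{1+\delta}\bigr)$.
\end{corollary}

Here a fan-out gate contributes its number of qubits to the size. In
particular, the circuits of~\cite{HS} for the Fourier transform and for
the quantum part of Shor's algorithm can be run over Clifford+$T$ in a
bounded number of rounds, with an exponentially small additional error.

\section{Further directions}

Measurement enters our proof only through Proposition~\ref{prop:align},
where a classical computer locates a large component in a two-colored
graph. It would be useful to know how much of this is needed.

\begin{question}
Does Corollary~\ref{cor:toffoli} hold with a single round of measurement,
or with none?
\end{question}

We have made no attempt to optimize the constants, and the construction is
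not meant to be practical. The loss $n^\delta$ comes from the tables of
Lemma~\ref{lem:table}, from the exponential cost in Lemma~\ref{lem:small},
and from the use of $K^2$ vertices to align $K$ registers. The last of
these might be avoided by a better choice of graph. We do not know whether
a linear number of $T$ gates is compatible with a bounded number of
rounds.

Finally, our catalysts are eigenvectors of commuting shifts, which is why
they lead to counting. We do not know whether the product of $n$ elements
of a fixed non-solvable group can be computed coherently, leaving no
garbage, by a two-round circuit of bounded $T$-depth and polynomial size.

\appendix
\section{Proof of the coloring lemma}
\label{app:hex}

The \emph{Hex board} of side $K$ is the set $\{0,\dots,K-1\}^2$, in which two
cells are adjacent if their difference is $\pm(1,0)$, $\pm(0,1)$, or
$\pm(1,-1)$. We need the following classical fact, whose use for finding
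large monochromatic components is well known (see for
example~\cite{LMST}).

\begin{hex}
If the cells of the Hex board are colored red and blue, then there is
either a path of red cells from the side $i=0$ to the side $i=K-1$, or a
path of blue cells from the side $j=0$ to the side $j=K-1$.
\end{hex}

\begin{proof}[Proof of Lemma~\ref{lem:hex}]
At least two of the three edges of $\Delta(i,j)$ have the same color. Give
this color to the cell $(i,j)$. The three vertices of $\Delta(i,j)$ are then
connected by edges having the color of the cell.

Triangles corresponding to adjacent cells have a common vertex. Indeed,
$\Delta(i,j)$ shares the vertex $(i+1,j)$ with $\Delta(i+1,j)$ and with
$\Delta(i+1,j-1)$, and it shares the vertex $(i,j+1)$ with $\Delta(i,j+1)$.

By the Hex Theorem, there is a monochromatic path of cells joining two
opposite sides. It contains at least $K$ distinct cells, since each
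coordinate changes by at most $1$ at each step. All the vertices of the
corresponding triangles are connected by edges of this color. They include
the vertex $(i,j)$ for every cell $(i,j)$ of the path, and so there are at
least $K$ of them.
\end{proof}

\end{document}
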